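\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calD}{\mathcal D}
\newcommand{\calN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Time discretization in critical spaces]{Time discretization of parabolic stochastic evolution equations in critical spaces}
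\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the linearly implicit Euler scheme converges for quasilinear parabolic stochastic evolution equations with critical nonlinearities. The convergence holds in probability, in the maximal regularity norm, for every initial value in the critical trace space, and up to the explosion time. The only numerical hypothesis is discrete maximal regularity of the frozen linear problems. As a consequence, the solution is global if and only if the numerical solutions are bounded in probability on bounded time intervals. For semilinear equations in the $L^p$-setting with $p>2$, the hypotheses of the well-posedness theory already give an algebraic rate, and we determine its optimal value. If the nonlinear estimates also hold half a step lower in the scale of spaces, then the order is $1/2$ on uniform grids, without any extra regularity of the data. This applies to the three-dimensional stochastic Navier--Stokes equations with initial values in the scaling-invariant spaces $B^{3/q-1}_{q,p}$, $2\le q<3$.
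\end{abstract}

\keywords{Critical spaces, discrete stochastic maximal regularity, quasilinear stochastic evolution equations, implicit Euler scheme, blow-up, Navier--Stokes equations}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A parabolic problem is critical when its nonlinearity is as strong as its linear part in the sense of scaling. Maximal $L^p$-regularity with power weights in time leads to an abstract well-posedness theory for such problems. It is due to Pr\"uss, Simonett and Wilke \cite{PSW} in the deterministic case, and to Agresti and Veraar \cite{AV1,AV2,AVvar} for stochastic evolution equations. Its applications include the Navier--Stokes, reaction-diffusion, Cahn--Hilliard and thin-film equations (see the survey \cite{AVsurvey}).

The linear part of this theory now has a discrete counterpart. Evangelopoulos-Ntemiris and Veraar \cite{EV} proved that stochastic maximal regularity is equivalent to its time-discrete version, and they obtained weighted maximal estimates in the optimal trace spaces. An earlier result for the implicit Euler scheme is in \cite{LX}, and finite elements are treated in \cite{BCL,EN}. The motivation for these estimates is the error analysis of nonlinear equations. This raises the question whether the solutions produced by the critical theory can be computed, and at what rate.

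The available convergence theorems do not reach the critical setting. The general results of \cite{GM05,GM09} use monotonicity. Those of \cite{CvN,Pri} require the nonlinearities to be locally Lipschitz on the space that contains the initial value, whereas a critical nonlinearity need not even be defined there. For the stochastic Navier--Stokes equations, rates in probability are known in two dimensions \cite{BD21,CP,LXZ} and locally in three dimensions \cite{BBC,BD24}, for initial values that are smoother than critical; see \cite{BPW} for an overview. In the deterministic case, discrete maximal regularity was applied to smooth solutions of quasilinear equations in \cite{ALL}. The two-dimensional Navier--Stokes equations with critical $L^2$-data were treated with graded steps in \cite{LMU}.

In this paper we answer the question for the linearly implicit Euler scheme on uniform grids. We obtain:
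\begin{enumerate}[(a)]
\item convergence for quasilinear critical equations and all critical data, up to the explosion time;
\item a characterization of global existence through the numerical solutions;
\item an algebraic rate for semilinear equations under the well-posedness hypotheses alone, with the optimal exponent;
\item the optimal order $1/2$ for critical data under one further structural estimate.
\end{enumerate}
We are not aware of an earlier result of any of these types in the abstract critical framework. For the three-dimensional Navier--Stokes equations with data in critical Besov spaces, the results appear to be new even without noise.

\subsection{Formulation of the main results}
Let $X_0$ be isomorphic to a closed subspace of a separable $L^q$-space, $q\in[2,\infty)$. Let $\Lambda$ be an invertible operator on $X_0$ with a bounded $H^\infty$-calculus of angle $<\pi/2$. We write $X_\alpha$, $\alpha\in\R$, for its scale of fractional domains and extrapolation spaces, and $X_{\alpha,p}$ for the real interpolation spaces of this scale. The norms are $\|\cdot\|_\alpha$ and $\|\cdot\|_{\alpha,p}$. We suppose that either $p>2$ and $0\le\kappa<\frac p2-1$, or that $p=2$, $\kappa=0$ and $X_0$ is a Hilbert space. Put
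\[
w(t)=t^\kappa,\qquad a=\frac{1+\kappa}{p},\qquad Z=X_{1-a,p}.
\]
Let $W$ be a cylindrical Brownian motion in a separable Hilbert space $H$. The norm of $\gamma(H,X_\alpha)$ is also written $\|\cdot\|_\alpha$. For an $\F_0$-measurable $u_0\colon\Omega\to Z$, consider
\begin{equation}\label{eq:SEE}
du+A(u)u\,dt=F(u)\,dt+\big(B(u)u+G(u)\big)\,dW,\qquad u(0)=u_0.
\end{equation}
A \emph{local solution} $(u,\sigma)$ consists of a stopping time $\sigma$ and a progressively measurable process $u$ that satisfies the integrated equation on $[0,\sigma)$ and has paths in $L^p_{\rm loc}([0,\sigma),w;X_1)\cap C([0,\sigma);Z)$.

For $\tau>0$ let $t_n=n\tau$, $I_n=[t_n,t_{n+1})$ and $R_\tau=(1+\tau\Lambda)^{-1}$. The scheme is $U_0=R_\tau u_0$ and
\begin{equation}\label{eq:scheme}
\big(1+\tau A(U_n)\big)U_{n+1}=U_n+\tau F(U_n)+\big(B(U_n)U_n+G(U_n)\big)\big(W(t_{n+1})-W(t_n)\big).
\end{equation}
If $1+\tau A(U_n)\colon X_1\to X_0$ is not invertible, we put $U_{n+1}=U_n$. Each step is one linear solve, and no truncation is used. We write $\bar U(t)=U_n$ for $t\in I_n$.

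A pair of linear operators is called \emph{stable} if the corresponding linear scheme has discrete maximal $\ell^p$-regularity with weight $w$; see Definition \ref{def:stable}.

\begin{assumption}\label{ass:main}\
\begin{enumerate}[(1)]
\item $A\colon Z\to\calL(X_1,X_0)$ and $B\colon Z\to\calL(X_1,\gamma(H,X_{1/2}))$ are Lipschitz on bounded sets, and $(A(x),B(x))$ is stable for every $x\in Z$.
\item $F\colon X_1\to X_0$ and $G\colon X_1\to\gamma(H,X_{1/2})$ satisfy, for all $\eps,M>0$ and all $x,y\in X_1$ with $\|x\|_Z,\|y\|_Z\le M$,
\[
\|F(x)-F(y)\|_0+\|G(x)-G(y)\|_{1/2}\le\eps\|x-y\|_1+C_{\eps,M}(1+\|x\|_1+\|y\|_1)\|x-y\|_Z .
\]
\end{enumerate}
\end{assumption}

If $B=0$, stability follows from deterministic and stochastic maximal regularity in continuous time, by \cite{EV}. It persists for small $B$, and for $p=2$ it holds for every coercive pair (Proposition \ref{prop:stable}). Part (2) follows from the standard condition of the critical theory,
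\begin{equation}\label{eq:AV}
\begin{gathered}
\|F(x)-F(y)\|_0+\|G(x)-G(y)\|_{1/2}\le C\big(1+\|x\|_\beta^\rho+\|y\|_\beta^\rho\big)\|x-y\|_\beta,\\
1-a<\beta<1,\qquad \rho\ge0,\qquad \rho a\le(1+\rho)(1-\beta),
\end{gathered}
\end{equation}
and also holds for finite sums of such terms. Equality in the last inequality is the critical case. Set
\[
\calN(v,T)=\|v\|_{L^p(0,T,w;X_1)}+\sup_{t\in[0,T]}\|v(t)\|_Z .
\]

\begin{theorem}[Convergence in critical spaces]\label{thm:conv}
Suppose that Assumption \ref{ass:main} holds, and let $(u,\sigma)$ be a local solution of \eqref{eq:SEE}. Then for all $T,\eps>0$,
\[
\lim_{\tau\downarrow0}\P\big(T<\sigma,\ \calN(u-\bar U,T)>\eps\big)=0 .
\]
\end{theorem}

We say that $(u,\sigma)$ satisfies the \emph{blow-up alternative} if $\sup_{t<\sigma}\calN(u,t)=\infty$ a.s.\ on $\{\sigma<\infty\}$. Suppose that $A$ and $B$ are constant, that they have maximal regularity, and that \eqref{eq:AV} holds. Then the maximal solution exists and satisfies this alternative \cite[Theorem 1.1]{AVsurvey}. For quasilinear equations see \cite{AV1,AV2}.

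\begin{corollary}[The scheme detects explosion]\label{cor:blowup}
Suppose in addition that $(u,\sigma)$ satisfies the blow-up alternative. Then $\calN(\bar U,T)\to\infty$ in probability on $\{\sigma\le T\}$, and
\[
\P(\sigma>T)=\lim_{M\to\infty}\liminf_{\tau\downarrow0}\P\big(\calN(\bar U,T)\le M\big)=\lim_{M\to\infty}\limsup_{\tau\downarrow0}\P\big(\calN(\bar U,T)\le M\big).
\]
In particular, $\sigma>T$ a.s.\ if and only if $\calN(\bar U,T)$ is bounded in probability along some sequence $\tau\downarrow0$.
\end{corollary}

That regularity can be read off from numerical solutions was shown for the deterministic Navier--Stokes equations with smooth data in \cite{CCRT}.

We turn to rates. For random variables $\xi_\tau\ge0$ defined on $\{T<\sigma\}$, we write $\xi_\tau=O_\P(\tau^\mu)$ if
\[
\lim_{C\to\infty}\limsup_{\tau\downarrow0}\P(T<\sigma,\ \xi_\tau>C\tau^\mu)=0 .
\]

\begin{theorem}[An algebraic rate for free]\label{thm:free}
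Suppose that $A=\Lambda$, $B=0$ and that \eqref{eq:AV} holds. Let $(u,\sigma)$ be a local solution. If $0<\mu\le(1-\beta)\frac{\kappa}{1+\kappa}$ and $\mu<\frac12-a$, then for all $T>0$,
\[
\max_{t_n\le T}\ t_n^\mu\,\|u(t_n)-U_n\|_Z=O_\P(\tau^\mu).
\]
\end{theorem}

If $p$ and $\kappa$ are increased with $a<\frac12$ fixed, then $Z$ grows. The scheme, condition \eqref{eq:AV} and the maximal solution do not change (for the last fact see \cite[Section 5]{AVsurvey}). Hence every order below
\begin{equation}\label{eq:mustar}
\mu_*=\min\{1-\beta,\ \tfrac12-a\}
\end{equation}
is attained. In this class of equations, no method based on the values of $W$ on the uniform grid has an order above $\mu_*$ (Proposition \ref{prop:opt}).

Concrete nonlinearities usually satisfy estimates at several levels of the scale, and this improves the rate.

\begin{assumption}\label{ass:shift}
Let $s\in(0,\frac12]$ and $\theta\in(0,1)$, and put $\beta=1-a+\theta a$.
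\begin{enumerate}[(1)]
\item $A$ and $B$ extend to continuous maps from $Z$ to $\calL(X_{1-s},X_{-s})$ and $\calL(X_{1-s},\gamma(H,X_{1/2-s}))$, and each pair $(A(x),B(x))$ is stable at level $s$.
\item For all $M>0$ and all $x,y,z\in X_1$ of $Z$-norm at most $M$, with $h=1+\|x\|_1+\|y\|_1+\|z\|_1$,
\begin{align*}
\|(A(x)-A(y))z\|_{-s}+\|F(x)-F(y)\|_{-s}&\le C_Mh^{1-\theta}\|x-y\|_{\beta-s},\\
\|(B(x)-B(y))z\|_{1/2-s}+\|G(x)-G(y)\|_{1/2-s}&\le C_Mh^{1-\theta}\|x-y\|_{\beta-s},\\
\|B(x)x+G(x)\|_{\beta-1/2}&\le C_M(1+\|x\|_1)^\theta .
\end{align*}
\end{enumerate}
\end{assumption}

These estimates still have critical scaling, and they impose nothing on $u_0$.

\begin{theorem}[Order up to $1/2$ for critical data]\label{thm:half}
Suppose that Assumptions \ref{ass:main} and \ref{ass:shift} hold. Let $(u,\sigma)$ be a local solution. Then for all $T>0$,
\[
\max_{t_n\le T}\|u(t_n)-U_n\|_{1-a-s,p}+\|u-\bar U\|_{L^p(0,T,w;X_{1-s})}=O_\P(\tau^s).
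\]
\end{theorem}

For $s=\frac12$ this is the classical order of the Euler--Maruyama method for ordinary stochastic equations, with no logarithmic loss. As an application, consider on $\T^d$, $d\in\{2,3\}$,
\begin{equation}\label{eq:NS}
du=\big[\Delta u-\Pi\operatorname{div}(u\otimes u)\big]dt+\sum_{k=1}^m\Pi\big[(b_k\cdot\nabla)u+g_k(\cdot,u)\big]dW_k .
\end{equation}
Here $\Pi$ is the projection onto divergence-free fields of mean zero, and the $b_k$ are smooth vector fields. The maps $g_k\in C^2(\T^d\times\R^d;\R^d)$ have bounded derivatives of orders one and two. We write $\mathbb H^{\alpha,q}$ and $\mathbb B^\alpha_{q,p}$ for the Bessel potential and Besov spaces of such fields. In \eqref{eq:scheme} we take $A=\Lambda=-\Delta$.

\begin{corollary}[Navier--Stokes equations with critical data]\label{cor:NS}
Let $q\in[2,2d)$. Put $s=\frac12$ if $q<d$, and let $s\in(0,\frac dq-\frac12)$ if $q\ge d$. Suppose that one of the following holds:
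\begin{enumerate}[(1)]
\item $p\in(2,\infty)$ and $\sum_k\|b_k\|_{C^1}$ is sufficiently small;
\item $p=q=2$ and $\sum_k|b_k(x)\cdot\xi|^2<2|\xi|^2$ for all $x\in\T^d$ and $\xi\ne0$.
\end{enumerate}
Let $(u,\sigma)$ be the maximal solution of \eqref{eq:NS} with an $\F_0$-measurable initial value in $Z=\mathbb B^{d/q-1}_{q,p}$. Then Theorem \ref{thm:conv} and Corollary \ref{cor:blowup} apply, and
\[
\max_{t_n\le T}\|u(t_n)-U_n\|_{B^{d/q-1-2s}_{q,p}}=O_\P(\tau^s).
\]
\end{corollary}

For $d=3$ this gives order $1/2$ for all data in $H^{1/2}$, with transport noise in the whole parabolic range. For $d=2$ it gives every order below $1/2$ for data in $L^2$, where $\sigma=\infty$. The same holds after a Fourier--Galerkin truncation (Remark \ref{rem:galerkin}).

All our statements are in probability. The solution may explode, and explicit treatment of superlinear terms can destroy moment bounds even for ordinary stochastic equations \cite{HJK}. For $p>2$ we verify stability only when the gradient noise $B$ is small; otherwise it remains a hypothesis on the linear scheme.

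\subsection*{Overview}
Section \ref{sec:prel} collects the linear estimates, the deepest of which come from \cite{EV}.

In Section \ref{sec:lin} we estimate the error of the linear scheme for data that have only the regularity given by maximal regularity. We split the error with the resolvent $R_\tau$, so that the solution is never evaluated at a grid point in a norm in which it is not continuous.

Section \ref{sec:nonlin} contains a nonlinear stability estimate, from which the three theorems follow. It combines the localization of \cite{Pri} with the stopping time form of Gronwall's lemma used in \cite{AV2,AVvar}. The scheme is never restarted at a random time. Instead, each frozen problem is solved from time zero, which keeps the weight $w$ intact.

Lower bounds are proved in Section \ref{sec:opt}, and applications are given in Section \ref{sec:appl}.

\subsection*{Notation}
We write $L^p_w(X)=L^p(\R_+,w;X)$. For a sequence $(e_n)_{n\ge0}$ we put $\bar e=e_n$ and $\bar e^+=e_{n+1}$ on $I_n$. Note that $\int_{I_n}w\,dt\simeq\tau t_{n+1}^\kappa$ and $\|\bar e^+\|_{L^p_w(X)}\le\|\bar e\|_{L^p_w(X)}$. Constants in $\lesssim$ and $\simeq$ do not depend on $\tau$. The filtration satisfies the usual conditions.

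\section{Preliminaries}\label{sec:prel}

\subsection{Interpolation}
For $\alpha\in\R$ and $\zeta\in[0,1]$, sectoriality gives
\begin{equation}\label{eq:R}
\|R_\tau x\|_{\alpha+\zeta}\lesssim\tau^{-\zeta}\|x\|_\alpha,\qquad\|(1-R_\tau)x\|_{\alpha-\zeta}\lesssim\tau^\zeta\|x\|_\alpha .
\end{equation}
By interpolation the same holds for the spaces $X_{\alpha,p}$. For $\alpha_0<\alpha_1$ and $\theta\in(0,1)$, reiteration gives
\begin{equation}\label{eq:interp}
\|x\|_{(1-\theta)\alpha_0+\theta\alpha_1}\lesssim\|x\|_{\alpha_0,p}^{1-\theta}\|x\|_{\alpha_1}^\theta .
\end{equation}
Let $\beta=1-a+\theta a$. By \eqref{eq:interp} and Young's inequality, for all $h,\eps>0$,
\begin{equation}\label{eq:young}
h^{1-\theta}\|x\|_{\beta-s}\le\eps\|x\|_{1-s}+C_\eps h\|x\|_{1-a-s,p}.
\end{equation}
The last inequality in \eqref{eq:AV} is equivalent to $\rho\theta\le1-\theta$. Hence, on bounded subsets of $Z$, conditions \eqref{eq:AV} and \eqref{eq:interp} imply
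\begin{equation}\label{eq:mixed}
\|F(x)-F(y)\|_0+\|G(x)-G(y)\|_{1/2}\le C_M(1+\|x\|_1+\|y\|_1)^{1-\theta}\|x-y\|_\beta .
\end{equation}
Together with \eqref{eq:young}, this gives Assumption \ref{ass:main}(2).

For $s\in\R$ and a function $v$ on $\R_+$, set
\[
\|v\|_{E_s}=\|v\|_{L^p_w(X_{1-s})}+\sup_{t\ge0}\|v(t)\|_{1-a-s,p}+\sup_{t>0}t^{\kappa/p}\|v(t)\|_{1-\frac1p-s,p}.
\]
For a sequence $e$ we put $\|e\|_{E_s}=\|\bar e\|_{E_s}$.

\begin{lemma}\label{lem:embed}
Let $\theta\in(0,1)$, $\beta=1-a+\theta a$ and $r=p/\theta$. If $0\le\zeta\le\frac\kappa p$ and $0\le\mu\le(1-\theta)\frac\kappa p$, then
\[
\sup_{t>0}t^\zeta\|v(t)\|_{1-a+\zeta-s,p}+\|t^\mu v\|_{L^r_w(X_{\beta+\mu-s})}\lesssim\|v\|_{E_s}.
\]
\end{lemma}

\begin{proof}
The first term is estimated by interpolating between the two suprema in $\|v\|_{E_s}$. Use this with $\zeta=\mu/(1-\theta)$ and apply \eqref{eq:interp}. This gives
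\[
t^\mu\|v(t)\|_{\beta+\mu-s}\lesssim\|v\|_{E_s}^{1-\theta}\|v(t)\|_{1-s}^\theta .
\]
Since $r\theta=p$, the bound for the second term follows by integration.
\end{proof}

\subsection{The linear equation and the linear scheme}
Let $x\in L^p(\Omega,\F_0;Z)$ and $f\in L^p(\Omega;L^p_w(X_0))$, and let $g\in L^p(\Omega;L^p_w(\gamma(H,X_{1/2})))$ be progressively measurable. Let $\calD$ denote the sum of the three norms.

If $f$ is progressively measurable, then the equation
\begin{equation}\label{eq:lin}
dv+\Lambda v\,dt=f\,dt+g\,dW,\qquad v(0)=x,
\end{equation}
has a unique strong solution. Its paths are continuous in $Z$, and
\begin{equation}\label{eq:SMR}
\|v\|_{L^p(\Omega;E_0)}\lesssim\calD .
\end{equation}
This is weighted maximal regularity \cite{NVW,PS,AVstab} combined with the trace embedding \cite[Theorem 1.2]{ALV}. The corresponding scheme is
\begin{equation}\label{eq:linscheme}
V_0=R_\tau x,\qquad V_{n+1}+\tau\Lambda V_{n+1}=V_n+\int_{I_n}f\,dt+\int_{I_n}g\,dW .
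\end{equation}

\begin{proposition}\label{prop:DSMR}
One has $\|V\|_{L^p(\Omega;E_0)}\lesssim\calD$. No adaptedness of $f$ is needed.
\end{proposition}

\begin{proof}
For $x=0$ and $f=0$ this is proved in \cite{EV}. The $\ell^p_w(X_1)$-estimate is contained in Corollaries 3.8 and 3.9 and Theorem 4.3 there. The two maximal estimates are Theorem 6.1 if $p>2$, and Proposition 1.5 if $p=2$. It remains to consider $g=0$, where we argue pathwise.

By H\"older's inequality,
\begin{equation}\label{eq:holder}
\|f\|_{L^j(I_n)}\lesssim\tau^{\frac1j-\frac1p}\,t_{n+1}^{-\kappa/p}\,\|f\|_{L^p(I_n,w)},\qquad j\in\{1,2\}.
\end{equation}
Let $x=0$, and let $f_j$ be the mean of $f$ over $I_j$. Then $\Lambda V_{n+1}=\sum_{j\le n}\tau\Lambda R_\tau^{n+1-j}f_j$. This convolution is bounded on $\ell^p(X_0)$, uniformly in $\tau$, because $\Lambda$ has maximal regularity \cite{KLL}. We add the weight as in \cite{PS}. Since $\|\tau\Lambda R_\tau^m\|\lesssim1/m$, conjugation by $(n+1)^{\kappa/p}$ changes the kernel by at most a constant times
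\[
\frac1{n+1-j}\Big[\Big(\frac{n+1}{j+1}\Big)^{\kappa/p}-1\Big]\lesssim\frac1{n+1}\Big(\frac{n+1}{j+1}\Big)^{\kappa/p}.
\]
This kernel is bounded on $\ell^p$ by Hardy's inequality, as $\kappa<p-1$. With \eqref{eq:holder} we obtain $\|\bar V\|_{L^p_w(X_1)}\lesssim\|f\|_{L^p_w(X_0)}$.

If $f=0$, then $V_n=R_\tau^{n+1}x$. Hence $\|V_n\|_1\lesssim t_{n+1}^{-1}K(t_{n+1},x)$, where $K$ is the $K$-functional of $(X_0,X_1)$. Therefore $\|\bar V\|_{L^p_w(X_1)}\lesssim\|x\|_Z$.

In both cases \eqref{eq:linscheme} shows that the piecewise linear interpolant of $V$ is bounded in $W^{1,p}(\R_+,w;X_0)\cap L^p_w(X_1)$. The trace embedding, together with \eqref{eq:R} for $n=0$, gives the two maximal estimates.
\end{proof}

Applying powers of $\Lambda$, we see that \eqref{eq:SMR} and Proposition \ref{prop:DSMR} remain true when all smoothness indices are shifted by the same amount.

\subsection{Stable pairs}
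In this subsection $A\in\calL(X_{1-s},X_{-s})$ and $B\in\calL(X_{1-s},\gamma(H,X_{1/2-s}))$ are fixed operators. We consider
\begin{equation}\label{eq:ABscheme}
e_0=0,\qquad e_{n+1}+\tau Ae_{n+1}=e_n+\int_{I_n}f\,dt+\int_{I_n}(Be_n+g)\,dW .
\end{equation}
Here $g$ is progressively measurable, and $f|_{I_n}$ is measurable with respect to $\mathcal B(I_n)\otimes\F_{t_{n+1}}$. For a time $\nu$, which may be random, we write $e^\nu_n=\one_{\{t_n\le\nu\}}e_n$. Put
\[
[f,g]_s=\|f\|_{L^p_w(X_{-s})}+\|g\|_{L^p_w(\gamma(H,X_{1/2-s}))}.
\]

\begin{definition}\label{def:stable}
The pair $(A,B)$ is \emph{stable at level $s$} if for every $T>0$ there are $K,\tau_0>0$ with the following property. For $\tau\le\tau_0$ the operator $1+\tau A\colon X_{1-s}\to X_{-s}$ is invertible, and the solution of \eqref{eq:ABscheme} satisfies
\[
\|\bar e^{\,T}\|_{L^p(\Omega;L^p_w(X_{1-s}))}\le K\|[f,g]_s\|_{L^p(\Omega)} .
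\]
\emph{Stable} means stable at level $0$.
\end{definition}

For a stable pair we may enlarge $K$ and decrease $\tau_0$ so that
\begin{equation}\label{eq:stablefull}
\|\tau(1+\tau A)^{-1}\|_{\calL(X_{-s},X_{1-s})}\le K,\qquad\|e^T\|_{L^p(\Omega;E_s)}\le K\|[f,g]_s\|_{L^p(\Omega)} .
\end{equation}
For the first bound, take $g=0$ and let $f$ be constant on $I_0$ and zero elsewhere. For the second, view \eqref{eq:ABscheme} as the scheme \eqref{eq:linscheme} with data $f+(\Lambda-A)\bar e^+$ and $g+B\bar e$, restricted to the steps with $t_{n+1}\le T$. Then apply Proposition \ref{prop:DSMR}.

\begin{proposition}\label{prop:stable}
The pair $(A,B)$ is stable at level $s$ in each of the following cases.
\begin{enumerate}[(1)]
\item $B=0$, and for some $\lambda\ge0$ the operator $A+\lambda$ on $X_{-s}$ is invertible, is sectorial of angle $<\pi/2$, and has deterministic and stochastic maximal $L^p$-regularity on $\R_+$. In particular, $(\Lambda,0)$ is stable.
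\item $B=B_0+B_1$, where $(A,B_0)$ is stable with a constant $K$ for all $T$, and $K\|B_1\|<1$.
\item $p=2$, $\Lambda$ is self-adjoint, and there are $c,C>0$ such that
\[
\langle Ax,x\rangle-\tfrac12\|Bx\|_{1/2-s}^2\ge c\|x\|_{1-s}^2-C\|x\|_{1/2-s}^2,\qquad x\in X_{1-s}.
\]
Here $\langle\cdot,\cdot\rangle$ extends the inner product of $X_{1/2-s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $\lambda=0$, the stochastic part is \cite[Theorems 3.6 and 4.3]{EV}, and the deterministic part is proved as in Proposition \ref{prop:DSMR}. In general, $(1-\tau\lambda)^ne_n$ solves the scheme for $(1-\tau\lambda)^{-1}(A+\lambda)$, with the data multiplied by $(1-\tau\lambda)^n$ on $I_n$. The scalar factor in front of $A+\lambda$ is removed by rescaling time.

(2) Regard $B_1\bar e$ as part of $g$ and absorb it.

(3) This is the usual energy estimate; see \cite{GM05}. Invertibility for small $\tau$ follows from the Lax--Milgram lemma. Test \eqref{eq:ABscheme} with $e_{n+1}$, and write $e_{n+1}=e_n+(e_{n+1}-e_n)$ in the stochastic term. With norms taken in $X_{1/2-s}$, this gives
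\[
\E\|e_{n+1}\|^2+2\tau\E\langle Ae_{n+1},e_{n+1}\rangle\le\E\|e_n\|^2+\E\int_{I_n}\big(2\langle f,e_{n+1}\rangle+\|Be_n+g\|^2\big)dt .
\]
Sum over $n$ and use $e_0=0$. Coercivity, Young's inequality and the discrete Gronwall lemma complete the proof.
\end{proof}

Note that $(\Lambda,0)$ has a constant $K$ that does not depend on $T$, by Proposition \ref{prop:DSMR}. So (2) applies to $(\Lambda,B)$ whenever $\|B\|$ is small.

\section{The linear error}\label{sec:lin}
Let $f$ be progressively measurable, and let $v$ and $V$ be given by \eqref{eq:lin} and \eqref{eq:linscheme}. Put
\[
D=\bar V-v,\qquad D^+=\bar V^+-v,\qquad z_n=V_n-v(t_n).
\]

\begin{proposition}\label{prop:linerr}\
\begin{enumerate}[(1)]
\item For $s\in[0,\frac12]$, the random variable
\[
\|D\|_{L^p_w(X_{1-s})}+\|D^+\|_{L^p_w(X_{1-s})}+\sup_n\|z_n\|_{1-a-s,p}
\]
has $L^p(\Omega)$-norm $\lesssim\tau^s\calD$. If $s\le\kappa/p$, then so does $\sup_nt_n^s\|z_n\|_Z$.
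\item For every $T>0$, one has $\calN(D,T)+\|D^+\|_{L^p_w(X_1)}\to0$ in $L^p(\Omega)$ as $\tau\downarrow0$.
\item Let $\theta\in(0,1)$, $\beta=1-a+\theta a$ and $r=p/\theta$. For $0\le\mu\le(1-\theta)\frac\kappa p$ and $s\in[0,\frac12]$,
\begin{align*}
\|t^\mu D\|_{L^p(\Omega;L^r_w(X_\beta))}&\lesssim\tau^\mu\calD,\\
\|D\|_{L^p(\Omega;L^r_w(X_{\beta-s}))}&\lesssim\tau^s\big(\calD+\|g\|_{L^r(\Omega;L^r_w(\gamma(H,X_{\beta-1/2})))}\big).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $y_n=R_\tau z_n$. For $t\in[t_n,t_{n+1}]$ let
\[
J_n(t)=R_\tau\big(v(t)-v(t_n)\big)=R_\tau\int_{t_n}^t(f-\Lambda v)\,dt'+R_\tau\int_{t_n}^tg\,dW .
\]
On $I_n$ we have
\begin{equation}\label{eq:split}
D=(1-R_\tau)D+y_n-J_n,\qquad D^+=(1-R_\tau)D^++y_{n+1}+J_n(t_{n+1})-J_n .
\end{equation}

\emph{Step 1: the increments.} Let
\[
\xi_n=\|f-\Lambda v\|_{L^p(I_n,w;X_0)}+\|g\|_{L^p(I_n,w;\gamma(H,X_{1/2}))}.
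\]
By \eqref{eq:SMR}, $\sum_n\E\xi_n^p\lesssim\calD^p$. By \eqref{eq:R}, \eqref{eq:holder} and the Burkholder--Davis--Gundy inequality in spaces with UMD and type $2$,
\begin{equation}\label{eq:J}
\Big\|\sup_t\|J_n(t)\|_\alpha\Big\|_{L^p(\Omega)}\lesssim\tau^{1-\alpha-\frac1p}\,t_{n+1}^{-\kappa/p}\,\|\xi_n\|_{L^p(\Omega)},\qquad\alpha\in[\tfrac12,1].
\end{equation}
For the deterministic integral in $J_n$ this holds for all $\alpha\in[0,1]$. Taking $\alpha=1-s$ gives
\begin{equation}\label{eq:Jsum}
\sum_n\tau t_{n+1}^\kappa\,\E\sup_t\|J_n(t)\|_{1-s}^p\lesssim\tau^{sp}\calD^p .
\end{equation}

\emph{Step 2: the smoothed grid error.} Subtract \eqref{eq:lin} from \eqref{eq:linscheme} and apply $R_\tau$. The data $f$ and $g$ cancel, and we find
\[
y_0=R_\tau(R_\tau-1)x,\qquad y_{n+1}+\tau\Lambda y_{n+1}=y_n+\int_{I_n}\Lambda\big(J_n(t)-J_n(t_{n+1})\big)dt .
\]
By \eqref{eq:R}, $\|(R_\tau-1)x\|_{1-a-s,p}\lesssim\tau^s\|x\|_Z$. So Proposition \ref{prop:DSMR}, shifted by $s$, and \eqref{eq:Jsum} give
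\begin{equation}\label{eq:y}
\|y\|_{L^p(\Omega;E_s)}\lesssim\tau^s\calD,\qquad s\in[0,\tfrac12].
\end{equation}

\emph{Step 3: proof of (1).} Both $v$ and $V$ have norm $\lesssim\calD$ in $L^p(\Omega;E_0)$. The bounds for $D$ and $D^+$ therefore follow from \eqref{eq:split}, \eqref{eq:R}, \eqref{eq:Jsum} and \eqref{eq:y}. Since $z_n=y_n+(1-R_\tau)z_n$,
\begin{align*}
\|z_n\|_{1-a-s,p}&\lesssim\|y\|_{E_s}+\tau^s\|z_n\|_Z,\\
t_n^s\|z_n\|_Z&\lesssim t_n^s\|y_n\|_Z+\tau^st_n^s\|z_n\|_{1-a+s,p}.
\end{align*}
The first line gives the third bound. In the second line we apply Lemma \ref{lem:embed} with $\zeta=s$, to $y$ in $E_s$ and to $v$ and $V$ in $E_0$.

\emph{Step 4: proof of (2).} The quantity in (2) has $L^p(\Omega)$-norm $\lesssim\calD$, so it suffices to consider a dense set of data. We take data with half a unit of extra smoothness. Part (1) with $s=\frac12$, shifted upwards by $\frac12$, shows that $\|D\|_{L^p_w(X_1)}$, $\|D^+\|_{L^p_w(X_1)}$ and $\sup_n\|z_n\|_Z$ tend to zero in $L^p(\Omega)$. Finally, $v$ is uniformly continuous in $Z$ on $[0,T]$, and dominated convergence applies.

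\emph{Step 5: proof of (3).} We treat both estimates at once, with $s=0$ in the first and $\mu=0$ in the second. Note that $s+\mu\le\frac12$. By \eqref{eq:R} and Lemma \ref{lem:embed},
\[
\|t^\mu(1-R_\tau)D\|_{L^r_w(X_{\beta-s})}\lesssim\tau^{s+\mu}\|D\|_{E_0},\qquad\|t^\mu\bar y\|_{L^r_w(X_{\beta-s})}\lesssim\|y\|_{E_{s+\mu}} .
\]
By \eqref{eq:y}, both have $L^p(\Omega)$-norm $\lesssim\tau^{s+\mu}\calD$.

For the last term in \eqref{eq:split} we use $\ell^p\subseteq\ell^r$ and \eqref{eq:J} with $\alpha=\beta-s$. The factor in front of $\|\xi_n\|_{L^p(\Omega)}$ becomes
\[
\tau^{1-\beta+s-\frac{1-\theta}p}\ t_{n+1}^{\mu-(1-\theta)\frac\kappa p}\le\tau^{s+\mu},
\]
because the exponent of $t_{n+1}\ge\tau$ is nonpositive and $1-\beta=(1-\theta)a$. As $\beta>\frac12$, this proves the first estimate. It also takes care of the deterministic integral in the second.

For the stochastic integral in the second estimate, we use \eqref{eq:R} from $X_{\beta-1/2}$ to $X_{\beta-s}$, and \eqref{eq:holder} with $r$ in place of $p$. This yields
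\[
\tau t_{n+1}^\kappa\,\E\sup_{t\in I_n}\Big\|R_\tau\int_{t_n}^tg\,dW\Big\|_{\beta-s}^r\lesssim\tau^{sr}\,\E\|g\|_{L^r(I_n,w;\gamma(H,X_{\beta-1/2}))}^r .
\]
Summing over $n$ completes the proof.
\end{proof}

\section{Nonlinear stability and proofs of the main theorems}\label{sec:nonlin}
Fix $T>0$ and a local solution $(u,\sigma)$. We prove the three theorems together, with the following parameters.
\begin{itemize}
\item Case 1 (Theorem \ref{thm:conv}): $s=\mu=0$.
\item Case 2 (Theorem \ref{thm:free}): $s=0$ and $\mu$ as in the theorem.
\item Case 3 (Theorem \ref{thm:half}): $s$ as in Assumption \ref{ass:shift} and $\mu=0$.
\end{itemize}
Assumption \ref{ass:main} holds in all three cases. For a sequence $e$, set
\[
|e|=\|t^\mu\bar e\|_{L^p_w(X_{1-s})}+\sup_{t>0}t^\mu\|\bar e(t)\|_{1-a-s,p}.
\]
For every $x\in Z$ there is a constant $K(x)$ such that, for small $\tau$, the scheme \eqref{eq:ABscheme} for the pair $(A(x),B(x))$ satisfies
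\begin{equation}\label{eq:K}
\big\||e^T|\big\|_{L^p(\Omega)}\le K(x)\big\|[t^\mu f,t^\mu g]_s\big\|_{L^p(\Omega)} .
\end{equation}
In Cases 1 and 3 this follows from \eqref{eq:stablefull}. In Case 2 we apply Proposition \ref{prop:DSMR} with $\kappa+\mu p$ in place of $\kappa$, which is allowed because $a+\mu<\frac12$. We then apply Lemma \ref{lem:embed} for this weight with $\zeta=\mu$.

We take $K(x)$ so large that \eqref{eq:K} and the first bound in \eqref{eq:stablefull} hold both in Case 1 and in the case at hand. The localization below then serves for both.

\subsection{Localization}
Choose $\delta(x)\in(0,1]$ such that
\begin{equation}\label{eq:freeze}
\|A(y)-A(x)\|+\|B(y)-B(x)\|\le\frac1{8K(x)}\qquad\text{if }\|y-x\|_Z<3\delta(x),
\end{equation}
in the operator norms at levels $0$ and $s$.

Fix $\eps_0>0$. Since $Z$ is separable, it is covered by countably many open balls with centres $x_i$ and radii $\delta(x_i)$. On $\{T<\sigma\}$ the set $u([0,T])$ is compact. Hence the union $O$ of the first $i_*$ balls satisfies
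\[
\P\big(T<\sigma,\ u([0,T])\not\subseteq O\big)\le\eps_0
\]
if $i_*$ is large. Put $(A_i,B_i,K_i)=(A(x_i),B(x_i),K(x_i))$ and $\delta=\min_{i\le i_*}\delta(x_i)$. From now on $\tau$ is so small that \eqref{eq:K} holds for these finitely many pairs.

Let $\varsigma_0=0$, and let $\varsigma_{j+1}$ be the first time after $\varsigma_j$ at which $\|u(t)-u(\varsigma_j)\|_Z\ge\delta$. Let $\nu$ be the minimum of the following times: $T$, $\sigma$, $\varsigma_{j_*}$, the exit time of $u$ from $O$, and the first time at which $\|u\|_{L^p(0,t,w;X_1)}\ge j_*$. We choose the integer $j_*$ so large that
\begin{equation}\label{eq:nu}
\P(T<\sigma,\ \nu<T)\le2\eps_0 .
\end{equation}

Define
\[
x=\one_{\{u_0\in O\}}u_0,\qquad f=\one_{[0,\nu)}\big(\Lambda u-A(u)u+F(u)\big),\qquad g=\one_{[0,\nu)}\big(B(u)u+G(u)\big).
\]
The set $O$ is bounded in $Z$, so Assumption \ref{ass:main} gives $\|f\|_0+\|g\|_{1/2}\lesssim\one_{[0,\nu)}(1+\|u\|_1)$. Thus $\calD<\infty$. In Case 3 we also have $\|g\|_{\beta-1/2}^r\lesssim\one_{[0,\nu)}(1+\|u\|_1)^p$, so the norm of $g$ in Proposition \ref{prop:linerr}(3) is finite.

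Let $v,V,D,D^+$ be as in Section \ref{sec:lin} for these data. By uniqueness for \eqref{eq:lin}, $v=u$ on $[0,\nu)$. We replace $u_0$ by $x$ in \eqref{eq:scheme}. This does not change $U$ on $\{\nu>0\}$, and it gives
\[
e_0=0,\qquad\text{where } e_n=U_n-V_n .
\]

Consider the right-continuous adapted process
\[
\Xi(t)=\calN(\bar U-v,t)+\calN(\bar V-v,t),
\]
and let $\nu^\tau=\nu\wedge\inf\{t:\Xi(t)\ge\delta\}$. On $[0,\nu^\tau)$ the processes $v,\bar U,\bar V$ are bounded in $Z$. Moreover,
\begin{equation}\label{eq:h}
h=1+\|v\|_1+\|\bar U\|_1+\|\bar V\|_1\qquad\text{satisfies}\qquad\|h\|_{L^p(0,\nu^\tau,w)}\le C_* .
\end{equation}
These bounds are deterministic and independent of $\tau$.

Let $t<\nu^\tau$ lie in $[\varsigma_j,\varsigma_{j+1})$, and let $i$ be the first index whose ball contains $u(\varsigma_j)$. Then $\|\bar U(t)-x_i\|_Z<3\delta(x_i)$, so \eqref{eq:freeze} gives
\begin{equation}\label{eq:close}
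\|A(\bar U(t))-A_i\|+\|B(\bar U(t))-B_i\|\le\frac1{8K_i}.
\end{equation}
By \eqref{eq:stablefull} and a Neumann series, $1+\tau A(U_n)$ is invertible whenever $t_n<\nu^\tau$, with a deterministic bound for the inverse. The right-hand side of \eqref{eq:scheme} then grows at most linearly in $\|U_n\|_1$. By induction on $n$, it follows that $|e^{\nu^\tau}|\in L^p(\Omega)$ for each fixed $\tau$.

\subsection{The error equation}
On $\{t_{n+1}\le\nu^\tau\}$, subtracting \eqref{eq:linscheme} from \eqref{eq:scheme} gives
\begin{equation}\label{eq:err}
e_{n+1}+\tau A(U_n)e_{n+1}=e_n+\int_{I_n}\phi\,dt+\int_{I_n}\big(B(U_n)e_n+\psi\big)dW,
\end{equation}
where, for $t\in I_n$ with $t<\nu^\tau$,
\begin{align*}
\phi&=(\Lambda-A(U_n))D^++(A(v)-A(U_n))v+F(U_n)-F(v),\\
\psi&=B(U_n)D+(B(U_n)-B(v))v+G(U_n)-G(v).
\end{align*}
We put $\phi=\psi=0$ for $t\ge\nu^\tau$. Then $\psi$ is progressively measurable.

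Split each difference of values at $U_n$ and $v$ by inserting the value at $V_n$. Recall that $U_n-V_n=e_n$ and $V_n-v=D$. For every $\eps>0$ and $t<\nu^\tau$ we obtain
\begin{equation}\label{eq:pointwise}
\|\phi\|_{-s}+\|\psi\|_{1/2-s}\le\eps\|\bar e\|_{1-s}+C_\eps h\|\bar e\|_{1-a-s,p}+C\Theta,
\end{equation}
where
\[
\Theta=\begin{cases}
\|D\|_1+\|D^+\|_1+h\|D\|_Z&\text{in Case 1},\\
h^{1-\theta}\|D\|_\beta&\text{in Case 2},\\
\|D\|_{1-s}+\|D^+\|_{1-s}+h^{1-\theta}\|D\|_{\beta-s}&\text{in Case 3}.
\end{cases}
\]
In Case 1 this follows from Assumption \ref{ass:main}. In Case 2 only the terms with $F$ and $G$ are present, and we use \eqref{eq:mixed} and \eqref{eq:young}. In Case 3 we use Assumption \ref{ass:shift} and \eqref{eq:young}, and we note that $A(U_n)$ and $B(U_n)$ are bounded at level $s$ by \eqref{eq:close}.

\begin{proposition}[Nonlinear stability]\label{prop:nonlin}
There is a constant $C$, independent of $\tau$, such that
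\[
\big\||e^{\nu^\tau}|\big\|_{L^p(\Omega)}\le C\,\|t^\mu\Theta\|_{L^p(\Omega;L^p(0,\nu^\tau,w))}.
\]
\end{proposition}

\begin{proof}
Denote the norm on the right by $\Theta_*$. By Proposition \ref{prop:linerr} and \eqref{eq:h} it is finite. Choose first $\eps$ and then $\eps'$ such that
\[
2(\eps+C_\eps\eps')\le\frac1{4K_i}\qquad\text{for all }i\le i_* .
\]
Let $\nu_0=0$. Let $\nu_{k+1}$ be the minimum of $\nu^\tau$, the first $\varsigma_j>\nu_k$, and the first time $t$ at which $\|h\|_{L^p(\nu_k,t,w)}=\eps'$. By \eqref{eq:h}, $\nu_{k_*}=\nu^\tau$ for any integer $k_*>j_*+(C_*/\eps')^p$.

Fix $k$. There is an $\F_{\nu_k}$-measurable index $i_k\le i_*$ such that \eqref{eq:close} holds with $i=i_k$ for all $t\in[\nu_k,\nu_{k+1})$. Fix $i\le i_*$ and put $\Omega_i=\{i_k=i\}$. Let $\hat\nu=\nu_{k+1}$ on $\Omega_i$ and $\hat\nu=\nu_k$ elsewhere. This is a stopping time. For $t\in I_n$ define
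\[
\hat f=\one_{\{t_{n+1}\le\hat\nu\}}\big[(A_i-A(U_n))e_{n+1}+\phi\big],\qquad
\hat g=\one_{\{t<\hat\nu\}}\big[(B(U_n)-B_i)e_n+\psi\big].
\]
These data have the measurability required in \eqref{eq:ABscheme}. Let $\hat e$ be the solution of \eqref{eq:ABscheme} for the deterministic pair $(A_i,B_i)$ and the data $\hat f,\hat g$, started at time zero. By \eqref{eq:err}, induction on $n$ and locality of the stochastic integral, $\hat e_n=e_n$ on $\{t_n\le\hat\nu\}$. In particular,
\[
\one_{\Omega_i}|e^{\nu_{k+1}}|\le|\hat e^T| .
\]

We estimate $\hat f$ and $\hat g$ by \eqref{eq:pointwise}. Only values $e_j$ with $t_j\le\hat\nu$ occur. The terms that contain an $e_j$ with $t_j\le\nu_k$ contribute at most $C|e^{\nu_k}|$, by \eqref{eq:h}. The terms that contain an $e_j$ with $t_j>\nu_k$ occur only on $\Omega_i$, and they are of two kinds.
\begin{itemize}
\item If $j=n+1$, then $\nu_k<t_{n+1}\le\nu_{k+1}$. Hence $I_n$ meets $[\nu_k,\nu_{k+1})$, and $\|A_i-A(U_n)\|\le1/(8K_i)$.
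\item If $j=n$, then $t\in[\nu_k,\nu_{k+1})$. There $\|B(U_n)-B_i\|\le1/(8K_i)$, and $h$ has norm at most $\eps'$ on this interval.
\end{itemize}
By the choice of $\eps$ and $\eps'$, it follows that
\[
[t^\mu\hat f,t^\mu\hat g]_s\le C|e^{\nu_k}|+\frac1{2K_i}\one_{\Omega_i}|e^{\nu_{k+1}}|+C\|t^\mu\Theta\|_{L^p(0,\nu^\tau,w)} .
\]
Apply \eqref{eq:K} to $\hat e$ and absorb the middle term, whose $L^p(\Omega)$-norm is finite. Summing over $i$ gives
\[
\big\||e^{\nu_{k+1}}|\big\|_{L^p(\Omega)}\le C\big\||e^{\nu_k}|\big\|_{L^p(\Omega)}+C\Theta_* .
\]
Since $e^{\nu_0}=0$, the result follows after $k_*$ iterations.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
In Case 1, \eqref{eq:h} and Proposition \ref{prop:linerr}(2) show that $\Theta_*\to0$. Hence $|e^{\nu^\tau}|\to0$ in $L^p(\Omega)$. The sequence $e^{\nu^\tau}$ contains the value of $\bar e$ at time $\nu^\tau$, so
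\[
\Xi(\nu^\tau)\le|e^{\nu^\tau}|+2\calN(D,T)\to0\qquad\text{in }L^p(\Omega).
\]
On $\{\nu^\tau<\nu\}$ we have $\Xi(\nu^\tau)\ge\delta$ by right-continuity. Therefore $\P(\nu^\tau<\nu)\to0$. With \eqref{eq:nu} this gives
\begin{equation}\label{eq:good}
\limsup_{\tau\downarrow0}\P(T<\sigma,\ \nu^\tau<T)\le2\eps_0 .
\end{equation}
On $\{T<\sigma,\ \nu^\tau=T\}$ we have $v=u$ on $[0,T]$, and so $\calN(\bar U-u,T)\le\Xi(\nu^\tau)$. As $\eps_0$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:free} and \ref{thm:half}]
By H\"older's inequality and \eqref{eq:h},
\[
\big\|t^\mu h^{1-\theta}\|D\|_{\beta-s}\big\|_{L^p(0,\nu^\tau,w)}\le C_*^{1-\theta}\|t^\mu D\|_{L^r_w(X_{\beta-s})} .
\]
In Case 2 we have $(1-\beta)\frac\kappa{1+\kappa}=(1-\theta)\frac\kappa p$, so $\mu$ is admissible in Proposition \ref{prop:linerr}. Parts (1) and (3) of that proposition give $\Theta_*\lesssim\tau^{s+\mu}$ in both cases. By Proposition \ref{prop:nonlin},
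\[
\big\||e^{\nu^\tau}|\big\|_{L^p(\Omega)}\lesssim\tau^{s+\mu}.
\]
On $\{T<\sigma,\ \nu^\tau=T\}$ we have $U_n-u(t_n)=e_n+z_n$ for $t_n\le T$, and $\bar U-u=\bar e+D$ on $[0,T]$. We estimate $z$ and $D$ by Proposition \ref{prop:linerr}(1). Thus the error in either theorem, multiplied by the indicator of this event, has $L^p(\Omega)$-norm $\lesssim\tau^{s+\mu}$. Markov's inequality and \eqref{eq:good} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blowup}]
Let $M>0$. Up to a null set, $\{\sigma\le T\}$ is covered by the events $\{t<\sigma,\ \calN(u,t)>M+1\}$ with rational $t\in(0,T)$. Finitely many of them cover it up to an arbitrarily small probability. Applying Theorem \ref{thm:conv} on each interval $[0,t]$, we find
\[
\P(\sigma\le T,\ \calN(\bar U,T)\le M)\to0 .
\]
On $\{T<\sigma\}$, the same theorem gives $\calN(\bar U,T)\to\calN(u,T)<\infty$ in probability. All assertions follow from these two facts.
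\end{proof}

\begin{remark}[Galerkin truncation]\label{rem:galerkin}
Let $A=\Lambda$ and let $B$ be constant. Let $P_\tau$ be uniformly bounded projections on $X_0$ that commute with $\Lambda$ and satisfy
\[
\|(1-P_\tau)x\|_{-1/2}\lesssim\tau^{1/2}\|x\|_0 .
\]
Replace $u_0,F,B,G$ in \eqref{eq:scheme} by $P_\tau u_0,P_\tau F,P_\tau B,P_\tau G$. Suppose that $(\Lambda,P_\tau B)$ is stable uniformly in $\tau$ at the levels used. This is so if $B$ is small, or if Proposition \ref{prop:stable}(3) applies and $P_\tau$ is orthogonal.

Then all the results above remain true. Indeed, we replace $V$ by $P_\tau V$, so that $D$ becomes $P_\tau D-(1-P_\tau)v$. The operator $1-P_\tau$ obeys the same bounds as $1-R_\tau$ in \eqref{eq:R} for $\zeta\le\frac12$, so Proposition \ref{prop:linerr} persists. In \eqref{eq:err} the terms $B$, $\phi$ and $\psi$ only acquire the factor $P_\tau$. On $\T^d$ with $\Lambda=-\Delta$, one can project onto the frequencies with $|k|_\infty\le\tau^{-1/2}$.
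\end{remark}

\section{Optimality of the rates}\label{sec:opt}
The examples in this section use the conditioning argument of Clark and Cameron \cite{CC}.

\begin{proposition}\label{prop:opt}
Let $0<a<\frac12$ and $1-a<\beta<1$, and let $\mu_*$ be as in \eqref{eq:mustar}. For each $\mu>\mu_*$ there is an equation as in Theorem \ref{thm:free}, with a global solution and a deterministic initial value in $\bigcap_pX_{1-a,p}$, such that for every $\alpha\in\R$,
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\ \inf_{\hat u}\ \P\big(\|u(1)-\hat u\|_\alpha\ge N^{-\mu}\big)>0 .
\end{equation}
The infimum is over all measurable functions $\hat u$ of $(W(n/N))_{n\le N}$. There is also an equation satisfying Assumptions \ref{ass:main} and \ref{ass:shift} with $s=\frac12$ for which \eqref{eq:lower} holds for every $\mu>\frac12$.
\end{proposition}

\begin{proof}
Let $X_0=\ell^2\oplus\ell^2$ and $\Lambda=\operatorname{diag}(2^k)_{k\ge1}\oplus I$. Write $u=(x,y)$, $W=(W_k)_{k\ge0}$ and $\tau=1/N$. Define $\theta$ by $\beta=1-a+\theta a$.

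In each example, one coordinate of $y(1)$ equals $\int_0^1\varphi\,dW_0$, where $\varphi$ is independent of $W_0$. Given $(W_k)_{k\ge1}$ and the grid values of $W_0$, this coordinate is Gaussian with variance
\[
Q=\sum_{n<N}\frac1{2\tau}\int_{I_n}\int_{I_n}|\varphi(t)-\varphi(t')|^2\,dt\,dt' .
\]
So any $\hat u$ misses it by at least $\frac12\sqrt Q$ with conditional probability at least $\frac12$. Since $\Lambda=I$ on the second component, this is a lower bound in every norm $\|\cdot\|_\alpha$. It remains to bound $Q$ from below.

\emph{The bound $\frac12-a$.} Let $0<\eps<\theta a$ and $y(0)=0$, and consider
\[
dx_k+2^kx_k\,dt=0,\qquad x_k(0)=2^{-k(1-a+\eps)},\qquad dy_1+y_1\,dt=\|x\|_\beta^{1/\theta}\,dW_0 .
\]
Condition \eqref{eq:AV} holds with $\rho=\frac1\theta-1$. On $(0,1]$ we have $\|x(t)\|_\beta\simeq t^{-\theta a+\eps}$, and hence $\varphi(t)\simeq t^{-a+\eps/\theta}$. Choose $c>0$ small, independently of $\tau$. Then the values of $\varphi$ on $(0,c\tau)$ are at least twice its values on $(\tau/2,\tau)$. The term $n=0$ therefore gives $Q\gtrsim\tau^{1-2a+2\eps/\theta}$. If $\mu>\frac12-a$, then \eqref{eq:lower} follows by taking $\eps$ small.

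\emph{The bound $1-\beta$.} Let $u_0=0$, and consider
\[
dx_k+2^kx_k\,dt=k^{-1}2^{-k/2}\,dW_k,\qquad dy_k+y_k\,dt=2^{\beta k}x_k\,dW_0 .
\]
Here $G$ is affine and continuous from $X_\beta$ to $\gamma(H,X_{1/2})$, so \eqref{eq:AV} holds. For the coordinate $y_k$ we have $\varphi(t)=e^{t-1}2^{\beta k}x_k(t)$. Suppose that $2^k\tau<2$, and let $t'<t$ lie in $I_n$. Conditioning on $\F_{t'}$ gives
\[
\E|\varphi(t)-\varphi(t')|^2\gtrsim k^{-2}2^{(2\beta-1)k}(t-t').
\]
Hence $\E Q\gtrsim k^{-2}2^{(2\beta-1)k}\tau$. Since $Q$ is a nonnegative quadratic form in a centred Gaussian process, $\E Q^2\le3(\E Q)^2$. The Paley--Zygmund inequality gives $\P(Q\ge\frac12\E Q)\ge\frac1{12}$. Choosing $k$ with $1\le2^k\tau<2$, we get $\E Q\gtrsim\tau^{2-2\beta}|\log\tau|^{-2}$. This proves \eqref{eq:lower} for $\mu>1-\beta$.

\emph{The bound $\frac12$.} Keep only the noise terms with $k=1$ in the last example. Then $G$ is Lipschitz between any two spaces of the scale, and $\E Q\gtrsim\tau$.
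\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The critical variational setting}
Let $\mathcal V\hookrightarrow\mathcal H\hookrightarrow\mathcal V^*$ be a Gelfand triple of separable Hilbert spaces. Let $X_0=\mathcal V^*$, and let $\Lambda\colon\mathcal V\to\mathcal V^*$ be the Riesz isomorphism. With $p=2$ we then have $X_1=\mathcal V$ and $Z=\mathcal H$.

In the critical variational setting of \cite{AVvar}, the maps $A$ and $B$ are Lipschitz on bounded subsets of $\mathcal H$, each pair $(A(x),B(x))$ is coercive, and $F,G$ satisfy a finite sum of estimates \eqref{eq:AV} with $a=\frac12$. For deterministic, time-independent coefficients, Assumption \ref{ass:main} therefore holds by Proposition \ref{prop:stable}(3).

Consequently, whenever such an equation has a global solution, \eqref{eq:scheme} converges to it in probability in $L^\infty(0,T;\mathcal H)\cap L^2(0,T;\mathcal V)$, for every initial value in $\mathcal H$. No monotonicity and no compactness of the embedding are needed.

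\subsection{The Navier--Stokes equations}
We use two standard facts about Bessel potential spaces on $\T^d$ for $q\ge2$; see \cite[Chapters 4 and 5]{RS}. First,
\begin{equation}\label{eq:product}
\|f_1f_2\|_{H^{s_1+s_2-d/q,q}}\lesssim\|f_1\|_{H^{s_1,q}}\|f_2\|_{H^{s_2,q}}\qquad\text{if }s_1,s_2<\tfrac dq\text{ and }s_1+s_2>0 .
\end{equation}
Second, if $\Phi$ is Lipschitz and $\alpha\in[0,1]$, then $\|\Phi(\cdot,f)\|_{H^{\alpha,q}}\lesssim1+\|f\|_{H^{\alpha,q}}$.

\begin{proof}[Proof of Corollary \ref{cor:NS}]
\emph{Step 1: the setting.} Let
\[
X_\alpha=\mathbb H^{\eta-1+2\alpha,q},\qquad a=1+\frac\eta2-\frac d{2q}.
\]
In case (2) take $\eta=\frac dq-1$, so that $a=\frac12$. In case (1) take $\eta$ slightly smaller, so that $\frac1p\le a<\frac12$, and let $\kappa=ap-1$. By the choice of $s$ we can arrange that
\begin{equation}\label{eq:eta}
\eta+\tfrac dq>2s,\qquad1+\eta>2s,\qquad\eta\le2s .
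\end{equation}
Then $Z=\mathbb B^{d/q-1}_{q,p}$ and $X_{1-a-s,p}=\mathbb B^{d/q-1-2s}_{q,p}$. For $\theta\in(0,1)$ we have
\[
X_{1-a+\theta a}=\mathbb H^{\alpha_\theta,q},\qquad\text{where }\alpha_\theta=\tfrac dq-1+2\theta a<\tfrac dq .
\]
Note that $\alpha_\theta+\alpha_{1-\theta}=\eta+\frac dq$. We put $F(x)=-\Pi\operatorname{div}(x\otimes x)$, $Bx=(\Pi(b_k\cdot\nabla)x)_k$ and $G(x)=(\Pi g_k(\cdot,x))_k$.

\emph{Step 2: stability.} The operator $B$ is of first order with smooth coefficients, so it is bounded from $X_\alpha$ to $\gamma(H,X_{\alpha-1/2})$ for all $\alpha$. In case (1), its norms at levels $0$ and $s$ are $\lesssim\sum_k\|b_k\|_{C^1}$, because $\eta$ and $\eta-2s$ lie in $[-1,1]$. So Proposition \ref{prop:stable}(2) applies.

In case (2), the commutator of $(-\Delta)^{\alpha/2}$ with $b_k\cdot\nabla$ has order $\alpha$. Hence the condition on the $b_k$ gives coercivity at both levels, and Proposition \ref{prop:stable}(3) applies.

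The same two arguments give maximal regularity of $(\Lambda,B)$ in continuous time.

\emph{Step 3: level $0$.} We have $\alpha_{1/2}=\frac12(\eta+\frac dq)\in(0,1]$. Write
\[
g_k(\cdot,x)-g_k(\cdot,y)=m_k(x-y),\qquad m_k=\int_0^1\partial_\xi g_k\big(\cdot,y+t(x-y)\big)\,dt .
\]
Since $\partial_\xi g_k$ is Lipschitz, the $H^{\alpha_{1/2},q}$-norm of $m_k$ is $\lesssim1+\|x\|_{H^{\alpha_{1/2},q}}+\|y\|_{H^{\alpha_{1/2},q}}$. Apply \eqref{eq:product} with $s_1=s_2=\alpha_{1/2}$ to $m_k(x-y)$ and to $x\otimes x-y\otimes y$. This gives \eqref{eq:AV} with $\rho=1$ and $\beta=1-\frac a2$.

So Assumption \ref{ass:main} holds. By \cite[Theorem 1.1]{AVsurvey}, the maximal solution exists and satisfies the blow-up alternative.

\emph{Step 4: level $s$.} As $\theta$ runs through $(0,1)$, the number $\alpha_\theta$ runs through $(\frac dq-1,1+\eta)$. By \eqref{eq:eta} we can choose $\theta$ with $2s\le\alpha_\theta\le1$. Let $\beta=1-a+\theta a$.

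We apply \eqref{eq:product} with $s_1=\alpha_{1-\theta}$ and $s_2=\alpha_\theta-2s$; their sum is positive by \eqref{eq:eta}. Together with \eqref{eq:interp}, this gives on bounded subsets of $Z$
\begin{align*}
\|F(x)-F(y)\|_{-s}&\lesssim\big(\|x\|_{H^{\alpha_{1-\theta},q}}+\|y\|_{H^{\alpha_{1-\theta},q}}\big)\|x-y\|_{\beta-s}\\
&\lesssim(\|x\|_1+\|y\|_1)^{1-\theta}\|x-y\|_{\beta-s}.
\end{align*}
The map $G$ is Lipschitz on $L^q$, and $X_{\beta-s}\subseteq\mathbb H^{0,q}\subseteq X_{1/2-s}$. This gives the required estimate for $G(x)-G(y)$. Finally, $X_\beta\subseteq\mathbb H^{0,q}\subseteq X_{\beta-1/2}$, so on bounded subsets of $Z$,
\[
\|Bx+G(x)\|_{\beta-1/2}\lesssim1+\|x\|_\beta\lesssim(1+\|x\|_1)^\theta .
\]
Thus Assumption \ref{ass:shift} holds, and Theorem \ref{thm:half} completes the proof.
\end{proof}

\end{document}
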